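\documentclass[11pt,reqno]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{u_\eps}
\newcommand{\ve}{v_\eps}
\newcommand{\pa}{\partial}
\newcommand{\io}{\int_\Omega}
\newcommand{\iQ}{\iint_{Q_T}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Tm}{T_{\max,\eps}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]

\title{\bf\Large Global weak solvability for a doubly degenerate nutrient taxis system in three dimensions via a single energy estimate}
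\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace*{-1.5cm}

\begin{abstract}
We study the no-flux problem for
\begin{align*}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv,\\
v_t=\Delta v-uv
\end{cases}
\end{align*}
in a bounded three-dimensional domain. For large data, global weak solutions have been obtained
\begin{itemize}
\item for $\frac76<\alpha<\frac{13}9$ by Li, and for $\frac32<\alpha<\frac{19}{12}$ by De-Ji, Huang and Wang;
\item for $1\le\alpha<\frac74$ by Le;
\item up to, but excluding, $\alpha=2$ by Tran and Yang, who treat three ranges of $\alpha$ by separate bootstrap arguments.
\end{itemize}
We give one short proof for all $0<\alpha\le2$. It rests on a single energy estimate, in which the diffusive and chemotactic fluxes are kept together. The proof includes the modelling value $\alpha=2$ and does not require a convex domain. The theorem of Tran and Yang is also stated for $\alpha=0$. We show that it is false at this value, and prove a corrected version.

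\medskip
\noindent\textbf{Keywords}: Nutrient taxis, Doubly degenerate diffusion, Global existence, Energy estimate.
\end{abstract}

\section{Introduction}

\subsection{Problem formulation and history}

Colonies of \textit{Bacillus subtilis} on nutrient-poor agar grow into finely branched shapes. Kawasaki et al.\ \cite{Kaw} modelled this by a diffusivity proportional to both the bacterial density $u$ and the nutrient concentration $v$. Leyva, M\'alaga and Plaza \cite{LMP} added a chemotactic flux proportional to $u^2v\nabla v$. With a general response exponent $\alpha$, the model reads
\begin{align}\label{Sys}
\begin{cases}
u_t=\nabla\cdot(uv\nabla u)-\chi\nabla\cdot(u^\alpha v\nabla v)+\ell uv&\text{in }\Omega\times(0,\infty),\\
v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
(uv\nabla u-\chi u^\alpha v\nabla v)\cdot\nu=\pa_\nu v=0&\text{on }\Gamma\times(0,\infty),\\
u(0)=u_0,\quad v(0)=v_0&\text{in }\Omega,
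\end{cases}
\end{align}
where $\Omega\subset\mathbb R^N$ is a bounded domain with boundary $\Gamma$ and outer normal $\nu$.

Winkler constructed global weak solutions for $N=1$, $\alpha=2$ in \cite{W21}, and for $N=2$ in \cite{W24}, where the case $\alpha=2$ requires small data. Zhang and Li \cite{ZL} removed this smallness condition. For $N=3$, Li \cite{Li} treated $\frac76<\alpha<\frac{13}9$, De-Ji, Huang and Wang \cite{DHW} treated $\frac32<\alpha<\frac{19}{12}$, and Le \cite{Le} treated $1\le\alpha<\frac74$, with bounds that are uniform in time. These arguments start from a combination of
\begin{align}\label{Old}
\io u\log u\qquad\text{and}\qquad\io\frac{|\nabla v|^4}{v^3}.
\end{align}

The widest range is that of Tran and Yang \cite[Theorem 1.1]{TY}, who state global solvability in convex domains for $0\le\alpha<2$. Their proof distinguishes $\alpha\le1$, $1<\alpha\le\frac32$ and $\frac32<\alpha<2$, with a further division at $\frac{11}6$. It uses negative moments of $u$, mixed functionals $\io u^pv^q$, and a different recursion of exponents in each of the three ranges. They leave $\alpha=2$ open. For that value, the recent account \cite{W26} reports existence in three dimensions only under smallness conditions.

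\subsection{Main goal and challenges}

Our goal is a short proof of the theorem of Tran and Yang that treats all positive exponents at once. There are three difficulties.
\begin{itemize}
\item \textbf{The taxis term.} Young's inequality in the evolution of $\io u\log u$ produces $\io u^{2\alpha-2}v|\nabla v|^2$. For $\alpha$ near $2$, this term is not directly controlled by the dissipation of \eqref{Old}.
\item \textbf{The weight $v$.} No positive lower bound for $v$ is available at the outset, so each use of the Sobolev inequality produces terms containing $\nabla\log v$.
\item \textbf{Small densities.} For $\alpha<1$, the ratio $u^{\alpha-1}$ of sensitivity to diffusivity is singular at $u=0$.
\end{itemize}

\subsection{Main results}

\begin{assumption}\label{Ass}
The domain $\Omega\subset\mathbb R^3$ is bounded and smooth, $\chi>0$ and $\ell\ge0$. The function $u_0\in W^{1,\infty}(\Omega)$ is nonnegative. The function $v_0\in W^{2,\infty}(\Omega)$ is positive in $\Ob$, with $\pa_\nu v_0=0$ on $\Gamma$.
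\end{assumption}

This is weaker than the assumptions of \cite{TY}, where $\Omega$ is convex and $1/u_0\in L^1(\Omega)$.

\begin{theorem}\label{Main}
Let $0<\alpha\le2$ and let Assumption \ref{Ass} hold. Then \eqref{Sys} has a global weak solution in the sense of Definition \ref{Def} such that, for all $T\in(0,\infty)$ and $p\in(1,\infty)$,
\begin{align}\label{Bounds}
\|u\|_{L^\infty(Q_T)}+\|u\|_{L^2(0,T;H^1(\Omega))}+\|v\|_{L^\infty(0,T;W^{1,\infty}(\Omega))}+\|v\|_{L^p(0,T;W^{2,p}(\Omega))}\le C_{T,p}.
\end{align}
Moreover, $1/v\in L^\infty(Q_T)$ for all $T\in(0,\infty)$.
\end{theorem}

Theorem \ref{Main} contains \cite[Theorem 1.1]{TY} for every $\alpha\ne0$, and adds the case $\alpha=2$. The remaining value $\alpha=0$ cannot be included, because the statement is false there: the taxis flux then keeps removing mass from regions that are already empty.

\begin{theorem}\label{Zero}
Let $\alpha=0$, so that $u^\alpha\equiv1$, and let Assumption \ref{Ass} hold.
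\begin{itemize}
\item[a)] If $v_0$ is not constant and $u_0\equiv\delta$ with $\delta>0$ sufficiently small, then \eqref{Sys} has no global weak solution satisfying \eqref{Bounds}.
\item[b)] For all data, the conclusion of Theorem \ref{Main} holds after two changes. The $L^2(0,T;H^1(\Omega))$-bound holds for $u^2$ instead of $u$. In Definition \ref{Def}, $u^\alpha$ is replaced by a measurable function $\theta$ with $0\le\theta\le1$ and $\theta=1$ a.e.\ on $\{u>0\}$.
\end{itemize}
\end{theorem}

The data in part a) are admissible in \cite{TY}. The approximate sensitivity used there for $\alpha=0$ is $s/(s+\eps)$, which does not converge to $1$ uniformly near $s=0$.

We use the same notion of solution as \cite{TY}.

\begin{definition}\label{Def}
Let $u\in L^1_{loc}(\Ob\times[0,\infty))$ and $v\in L^\infty_{loc}(\Ob\times[0,\infty))$ be nonnegative, with $u^2,v\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ and $u^\alpha|\nabla v|\in L^1_{loc}(\Ob\times[0,\infty))$. We call $(u,v)$ a global weak solution of \eqref{Sys} if
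\begin{align}
-\iQ u\varphi_t-\io u_0\varphi(0)&=\iQ\Big(-\frac12v\nabla u^2\cdot\nabla\varphi+\chi u^\alpha v\nabla v\cdot\nabla\varphi+\ell uv\varphi\Big),\label{Weak1}\\
\iQ v\varphi_t+\io v_0\varphi(0)&=\iQ(\nabla v\cdot\nabla\varphi+uv\varphi)\label{Weak2}
\end{align}
for every $T\in(0,\infty)$ and every $\varphi\in C_0^\infty(\Ob\times[0,T))$ with $\pa_\nu\varphi=0$ on $\Gamma\times(0,T)$.
\end{definition}

\noindent\textbf{Organisation}: Section \ref{S:Ideas} explains the idea and its sources. Sections \ref{S:Reg} and \ref{S:Main} prove Theorem \ref{Main}. Section \ref{S:Zero} proves Theorem \ref{Zero}.

\medskip
\noindent\textbf{Notations}: We write $Q_T=\Omega\times(0,T)$, $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $V=\|v_0\|_\infty$. Constants $C$ may depend on $\Omega,\alpha,\chi,\ell,u_0,v_0$. Any further dependence is shown by a subscript. No constant depends on the regularisation parameter $\eps$.

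\section{Energy structure and key ideas}\label{S:Ideas}

This section is only a guide, and nothing in it is used in the proofs. Take $\alpha=2$ and $\chi=1$. The total flux is $-uvX$ with $X=\nabla u-u\nabla v$, and testing by $\log u-v$ gives
\begin{align}\label{Formal}
\frac d{dt}\io(u\log u-u-uv)+\io v|X|^2=\io\nabla u\cdot\nabla v+\io u^2v+\ell\io uv(\log u-v).
\end{align}
The dissipation controls $X$ rather than $\nabla u$. The point of the proof is that \emph{$X$ can replace $\nabla u$ in both places where $\nabla u$ is needed}.
\begin{itemize}
\item \textit{In the evolution of $\io|\nabla v|^4/v^3$.} Here $\nabla u$ enters as a nonnegative multiple of $-\nabla u\cdot\nabla v=-X\cdot\nabla v-u|\nabla v|^2$. The taxis part has the good sign.
\item \textit{In the weighted Sobolev inequality.} Replacing $\nabla u$ by $X$ costs $u|\nabla v|\le Vu|\nabla\log v|$. Differentiating the weight produces a term of this size anyway.
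\end{itemize}
The combined dissipation therefore controls $\io u^{7/3}v$, and this absorbs the term $\io u^2v$ in \eqref{Formal}. The integral $\io u^{2\alpha-2}v|\nabla v|^2$ never appears. One further use of Gr\"onwall's lemma bounds $u$ in $L^3(\Omega)$. Then $v$ is bounded from below, and the usual Moser iteration applies. For $\alpha<2$, we put the sensitivity $\min\{u^\alpha,u^2\}$ into $X$. What is left over is supported in $\{u\le1\}$ and is removed by one integration by parts.

\medskip
\noindent\textbf{Relation to earlier work}: The energy associated with the total flux is taken from Tran and Yang \cite[Sections 2 and 4.1]{TY}, who use it to obtain estimates for $\alpha\le1$. The functionals $\io|\nabla v|^q/v^{q-1}$ and the inequality behind Lemma \ref{L:Hess} are Winkler's \cite{W22}; see \cite{Li,ZL} for their use in \eqref{Sys}. Versions of the first inequality in Lemma \ref{L:Sob}, with $\nabla u$ in place of $X$, occur in \cite[Section 6.3]{TY} and \cite[Section 2]{Le}. Lemma \ref{L:Taxis} is a three-dimensional counterpart of \cite[Lemma 3.5]{ZL} and begins with the same H\"older step. The pointwise boundary estimate is that of \cite{MS}. The lower bound for $v$ through $-\log v$ is standard and is also used in \cite{TY}. The final iteration is due to Moser and Alikakos \cite{Ali}. We prove each of these steps in the form needed. What is new is the use of $X$ throughout the energy estimate, and the direct passage from that estimate to $L^3$.

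\section{Regularised system and a priori estimates}\label{S:Reg}

In this section $0\le\alpha\le2$. Apart from the Sobolev, Nash and trace inequalities, we use four standard results.
\begin{itemize}
\item[(P1)] \textit{Triangular systems} \cite[Sections 14--15, in particular Theorem 15.5]{Am}. Let $A$ and $g$ be smooth on $\mathcal G=(0,\infty)^2$, where $A$ is an upper triangular $2\times2$ matrix with positive diagonal. Let $U_0\in W^{1,4}(\Omega)^2$ satisfy $U_0(\Ob)\subset\mathcal G$. Then the problem $U_t=\nabla\cdot(A(U)\nabla U)+g(U)$, $\pa_\nu U=0$, $U(0)=U_0$ has a maximal $\mathcal G$-valued solution in $C([0,T_{\max});W^{1,4}(\Omega)^2)$, which is smooth on $\Ob\times(0,T_{\max})$. If $T_{\max}<\infty$, its values are not contained in a compact subset of $\mathcal G$.
\item[(P2)] \textit{Heat semigroup} \cite[Lemma 1.3]{W10}. The Neumann heat semigroup preserves order, and for $0<t\le T$ it satisfies $\|e^{t\Delta}\phi\|_\infty\le C_Tt^{-1/2}\|\phi\|_3$ and $\|e^{t\Delta}\phi\|_{W^{1,4}(\Omega)}\le C_Tt^{-7/8}\|\phi\|_2$.
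\item[(P3)] \textit{Maximal regularity} \cite{DHP,LSU}. Let $5<p<\infty$. The solution of $z_t=\Delta z+g$, $\pa_\nu z=0$, $z(0)=v_0$ satisfies $\|z\|_{W^{2,1}_p(Q_T)}\le C_{T,p}(1+\|g\|_{L^p(Q_T)})$. The space $W^{2,1}_p(Q_T)$ embeds compactly into $C([0,T];C^1(\Ob))$.
\item[(P4)] \textit{Aubin--Lions lemma} \cite{Sim}. Let $B_0\subset B\subset B_1$ be Banach spaces, with the first embedding compact. A bounded subset of $L^2(0,T;B_0)$ whose time derivatives are bounded in $L^2(0,T;B_1)$ is relatively compact in $L^2(0,T;B)$.
\end{itemize}

\subsection{Regularised system}

Fix $\zeta\in C^\infty(\mathbb R;[0,1])$ with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $0<\eps<\frac12$, put $S_\eps(s)=\chi s^\alpha\zeta(s/\eps)$ and consider
\begin{align}\label{Reg}
\begin{cases}
\pa_t\ue=\nabla\cdot\big(\ue\ve\nabla\ue-S_\eps(\ue)\ve\nabla\ve\big)+\ell\ue\ve,\\
\pa_t\ve=\Delta\ve-\ue\ve,\\
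\pa_\nu\ue=\pa_\nu\ve=0\ \text{ on }\Gamma,\qquad(\ue,\ve)(0)=(u_0+\eps,v_0).
\end{cases}
\end{align}

\begin{lemma}\label{L:Local}
Problem \eqref{Reg} has a solution on a maximal interval $[0,\Tm)$, with the regularity stated in {\rm(P1)}, and
\begin{align}\label{Basic}
\ue\ge\eps,\qquad0<\ve\le V,\qquad\io\ue\le C.
\end{align}
If $\Tm<\infty$, then $\ue+1/\ve$ is unbounded on $Q_{\Tm}$.
\end{lemma}

\begin{proof}
Existence follows from (P1). The maximum principle gives $\ve\le V$, and $\io(\ue+\ell\ve)$ is constant in time. Since $S_\eps=0$ on $(0,\eps]$, testing by $-(\eps-\ue)_+$ gives $\frac d{dt}\io(\eps-\ue)_+^2\le0$, so $\ue\ge\eps$. The last assertion now follows from (P1).
\end{proof}

\subsection{Technical lemmas}

In this subsection $u,v$ are any smooth positive functions on $\Ob$ with $v\le V$ and $\pa_\nu v=0$. Define $\sigma(s)=\chi\min\{s^\alpha,s^2\}$ and
\begin{align*}
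f=1+u,\qquad\xi=\nabla\log v,\qquad\omega=1+|\xi|^2,\qquad X=\nabla u-\frac{\sigma(u)}u\nabla v.
\end{align*}
Since $\nabla v=v\xi$ and $0\le\sigma(u)/u\le\chi u$, we have
\begin{align}\label{X}
|\nabla u|\le|X|+\chi Vu|\xi|,\qquad-\xi\cdot\nabla u\le|\xi||X|.
\end{align}
We shall use two dissipation terms and one lower order term:
\begin{align*}
\cD=\io v|X|^2+\io fv\omega^2,\qquad\cP=\io v\omega|D\xi|^2,\qquad\cL=\io v\big(\omega^{5/2}+\omega^{3/2}|D\xi|\big).
\end{align*}

\begin{lemma}\label{L:Sob}
We have
\begin{align*}
\io f^{7/3}v\le C\cD\Big(\io f\Big)^{4/3}\qquad\text{and}\qquad\io f^4v\le C\cD\io f^3.
\end{align*}
\end{lemma}

\begin{proof}
Let $(r,s)$ be $(\frac23,\frac23)$ or $(1,2)$, and put $h=f^{(1+r)/2}v^{1/2}$. Since $r\le1\le f$, \eqref{X} gives $|\nabla h|\le v^{1/2}|X|+Ch|\xi|$. Put $a=\|f^s\|_{3/2}$. By H\"older's inequality and the embedding $H^1(\Omega)\subset L^6(\Omega)$,
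\begin{align*}
\io f^{1+r+s}v\le a\|h\|_6^2\le Ca\io v|X|^2+Ca\io fv\cdot f^r\omega.
\end{align*}
Young's inequality and $r\le s$ give $Caf^r\omega\le\frac12f^{r+s}+Ca^{1+r/s}\omega^2$. We absorb the first of these terms. Since $a\ge|\Omega|^{2/3}$, we obtain $\io f^{1+r+s}v\le Ca^{1+r/s}\cD$. The two choices of $(r,s)$ give the two claims.
\end{proof}

\begin{lemma}\label{L:Hess}
For every $\eta>0$,
\begin{align*}
\io v\omega^3\le C(\cP+1),\qquad\cL\le\eta\cP+C_\eta,\qquad\int_\Gamma\pa_\nu(v\omega^2)\le C\cL.
\end{align*}
\end{lemma}

\begin{proof}
We have $\xi\cdot\nu=0$ on $\Gamma$ and $|\nabla\cdot(\omega^2\xi)|\le6\omega^2|D\xi|$. Integration by parts and Young's inequality give
\begin{align*}
\io v\omega^3=\io v\omega^2+\io\omega^2\xi\cdot\nabla v\le\io v\omega^2+6\io v\omega^2|D\xi|\le\frac12\io v\omega^3+C(\cP+1).
\end{align*}
This proves the first inequality. The second follows from it, because Young's inequality gives $\cL\le\eta\cP+\eta\io v\omega^3+C_\eta$ for every $\eta>0$.

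For the third, differentiate $\xi\cdot\nu=0$ in the tangential direction $\xi$. As $D\xi$ is symmetric, this gives $\pa_\nu\omega=-2\xi\cdot(D\nu)\xi\le C\omega$ on $\Gamma$. The trace embedding $W^{1,1}(\Omega)\subset L^1(\Gamma)$ then yields
\begin{align*}
\int_\Gamma\pa_\nu(v\omega^2)\le C\int_\Gamma v\omega^2\le C\io\big(v\omega^2+|\nabla(v\omega^2)|\big)\le C\cL.&\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:Taxis}
If $\io v\omega^2\le K$, then for all $y\in C^1(\Ob)$ and $0<\eta\le1$,
\begin{align*}
\io y^2v|\nabla v|^2\le\eta\io v|\nabla y|^2+C_K\eta^{-3}\io y^2v.
\end{align*}
\end{lemma}

\begin{proof}
Call the three integrals $I$, $J$ and $Y$, in this order. We apply the Cauchy--Schwarz inequality twice, using $y^4v^5=(y^2v^3)^{3/2}(y^2v)^{1/2}$:
\begin{align*}
I\le\Big(\io v|\xi|^4\Big)^{1/2}\Big(\io y^4v^5\Big)^{1/2}\le K^{1/2}\|y^2v^3\|_3^{3/4}\,Y^{1/4}.
\end{align*}
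The Sobolev inequality and $v\le V$ give $\|y^2v^3\|_3=\|yv^{3/2}\|_6^2\le C(J+I+Y)$. Hence $I\le\frac\eta2(J+I+Y)+C_K\eta^{-3}Y$ by Young's inequality, and $\frac\eta2I$ can be absorbed.
\end{proof}

\subsection{A priori estimates}

From here to the end of Section \ref{S:Bound}, we fix $T\in(0,\infty)$ and write $(u,v)$ for $(\ue,\ve)$. All estimates are for $0<t<T_\eps:=\min\{T,\Tm\}$. The quantities $f,\xi,\omega,X,\cD,\cP,\cL$ refer to this solution. We first draw two conclusions from the second equation, written as
\begin{align}\label{Log}
\pa_t\log v=\Delta\log v+|\xi|^2-u.
\end{align}

\begin{lemma}\label{L:Lower}
We have $-\log v\le C+C_T\sup_{0<t<T_\eps}\|u(t)\|_3$.
\end{lemma}

\begin{proof}
By \eqref{Log}, Duhamel's formula and order preservation,
\[
-\log v(t)\le\|\log v_0\|_\infty+\int_0^te^{(t-s)\Delta}u(s)\,ds.
\]
Now apply the first estimate in (P2).
\end{proof}

\begin{lemma}\label{L:v}
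There is a constant $K_0>0$, independent of $\eps$ and $T$, such that
\begin{align*}
\frac d{dt}\io v\omega^2+\cP+\cD\le K_0\io v|X|^2+C.
\end{align*}
\end{lemma}

\begin{proof}
Taking the gradient of \eqref{Log} and multiplying by $2\xi$, we find
\[
\omega_t-\Delta\omega-2\xi\cdot\nabla\omega=-2|D\xi|^2-2\xi\cdot\nabla u.
\]
Since $v_t-\Delta v=-uv$ and $\nabla v=v\xi$, it follows that
\begin{align*}
(\pa_t-\Delta)(v\omega^2)&=-uv\omega^2+2v\omega(\omega_t-\Delta\omega-2\xi\cdot\nabla\omega)-2v|\nabla\omega|^2\\
&\le-uv\omega^2-4v\omega|D\xi|^2+4v\omega^{3/2}|X|.
\end{align*}
The last step uses the second inequality in \eqref{X}. We integrate, add $\io v|X|^2+\io v\omega^2$ to both sides, and use $\io v\omega^2\le\cL$ and the boundary estimate of Lemma \ref{L:Hess}:
\begin{align*}
\frac d{dt}\io v\omega^2+4\cP+\cD\le4\io v\omega^{3/2}|X|+\io v|X|^2+C\cL.
\end{align*}
By Young's inequality and Lemma \ref{L:Hess}, the first term on the right is at most $\cP+1+C\io v|X|^2$, and the last is at most $\cP+C$.
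\end{proof}

\section{Chemotactic effect with \texorpdfstring{$0<\alpha\le2$}{0<alpha<=2}}\label{S:Main}

\subsection{Energy estimate for the total flux}

For $s>0$, define
\[
F(s)=\int_1^s\frac{\tau}{\sigma(\tau)}\,d\tau,\qquad H(s)=\int_1^sF(\tau)\,d\tau\ge0.
\]
On $(0,1]$ we have $F(s)=\chi^{-1}\log s$, so $H$ is bounded there. On $[1,\infty)$ we have $sF'=s^{2-\alpha}/\chi=(2-\alpha)F+1/\chi$, so $(sF)'\le3F+1/\chi$. Consequently,
\begin{align}\label{FH}
sF(s)\le3H(s)+s/\chi\qquad\text{for all }s>0.
\end{align}

\begin{lemma}\label{L:u}
Let $0<\alpha\le2$. For every $\eta>0$,
\begin{align*}
\frac d{dt}\io\big(H(u)-uv\big)+\frac1\chi\io v|X|^2\le\eta(\cP+\cD)+C_\eta\Big(1+\io H(u)\Big).
\end{align*}
\end{lemma}

\begin{proof}
Put $R=S_\eps-\sigma$. Then
\[
uv\nabla u-S_\eps(u)v\nabla v=uvX-R(u)v\nabla v,\qquad\nabla\big(F(u)-v\big)=\frac u{\sigma(u)}X.
\]
We test the first equation of \eqref{Reg} by $F(u)-v$ and the second by $-u$. Adding the results gives
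\begin{align*}
\frac d{dt}\io\big(H(u)-uv\big)+\io\frac{u^2}{\sigma(u)}v|X|^2
&=\io R(u)v\nabla v\cdot\nabla\big(F(u)-v\big)+\io\nabla u\cdot\nabla v\\
&\quad+\io u^2v+\ell\io uv\big(F(u)-v\big)\\
&=:I_1+I_2+I_3+I_4.
\end{align*}
On the left, $u^2/\sigma(u)\ge1/\chi$. We estimate the four terms on the right.

\smallskip
\noindent\underline{Estimating $I_1$}: The function $R$ vanishes on $[1,\infty)$, and $|R(s)|\le\chi s^\alpha$ on $(0,1]$. Thus $G(s)=\int_0^sR(\tau)F'(\tau)\,d\tau$ satisfies $|G|\le\int_0^1\tau^{\alpha-1}d\tau=1/\alpha$. This is the only place in the a priori estimates where $\alpha>0$ is needed. Integration by parts and Lemma \ref{L:Hess} give
\begin{align*}
I_1=-\io G(u)\nabla\cdot(v^2\xi)-\io R(u)v^3|\xi|^2\le C\io v(|D\xi|+\omega)\le C\cL\le\eta\cP+C_\eta.
\end{align*}

\noindent\underline{Estimating $I_2$}: By \eqref{X}, Young's inequality and $\io fv\le C$,
\begin{align*}
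I_2\le\io v|X||\xi|+\chi V\io uv|\xi|^2\le\eta\io v|X|^2+C_\eta\io fv\omega\le\eta\cD+C_\eta.
\end{align*}

\noindent\underline{Estimating $I_3$}: Lemma \ref{L:Sob} and \eqref{Basic} give $\io f^{7/3}v\le C\cD$. Since $2<\frac73$, Young's inequality yields $I_3\le\eta\cD+C_\eta$.

\smallskip
\noindent\underline{Estimating $I_4$}: By \eqref{FH} and \eqref{Basic}, $I_4\le C\big(1+\io H(u)\big)$.

\smallskip
Adding these bounds and replacing $\eta$ by $\eta/2$ proves the lemma.
\end{proof}

\begin{lemma}\label{L:Energy}
Let $0<\alpha\le2$. Then
\begin{align*}
\sup_{0<t<T_\eps}\io v\omega^2+\int_0^{T_\eps}\cD\,dt\le C_T.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{Basic}, we can fix $C_0$ such that $\chi K_0\io uv\le C_0-1$. Then
\begin{align*}
\cE:=C_0+\chi K_0\io\big(H(u)-uv\big)+\io v\omega^2\ge1+\chi K_0\io H(u)+\io v\omega^2.
\end{align*}
Lemma \ref{L:v}, together with Lemma \ref{L:u} for $\eta=1/(2\chi K_0)$, gives $\cE'+\frac12\cD\le C\cE$. The solution is continuous in $W^{1,4}(\Omega)$, so $\cE$ is continuous at $t=0$, and $\cE(0)\le C$. Gr\"onwall's lemma completes the proof.
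\end{proof}

\subsection{The uniform boundedness of \texorpdfstring{$\ue$}{u}}\label{S:Bound}

We allow $\alpha=0$ in Lemmas \ref{L:Lp} and \ref{L:Moser}, for use in Section \ref{S:Zero}.

\begin{lemma}\label{L:Lp}
Let $0\le\alpha\le2$ and suppose that $\io v\omega^2\le K$ on $(0,T_\eps)$. Then, for every $p\ge3$, the function $y=1+u^{(p+1)/2}$ satisfies
\begin{align*}
\frac d{dt}\io u^p+\frac14\io v|\nabla y|^2\le C_Kp^8\io y^2v.
\end{align*}
\end{lemma}

\begin{proof}
Testing by $pu^{p-1}$ and using Young's inequality, we get
\begin{align}\label{Lp}
\frac d{dt}\io u^p+\frac{p(p-1)}2\io u^{p-1}v|\nabla u|^2\le\frac{p(p-1)}2\io u^{p-3}S_\eps(u)^2v|\nabla v|^2+\ell p\io u^pv.
\end{align}
The second term on the left equals $\frac{2p(p-1)}{(p+1)^2}\io v|\nabla y|^2$, which is at least $\frac34\io v|\nabla y|^2$. Both $p-3+2\alpha$ and $p$ lie in $[0,p+1]$, so the right-hand side is at most
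\[
\frac{\chi^2p^2}2\io y^2v|\nabla v|^2+\ell p\io y^2v.
\]
Now apply Lemma \ref{L:Taxis} with $\eta=(1+\chi p)^{-2}$.
\end{proof}

\begin{lemma}\label{L:L3}
Let $0<\alpha\le2$. Then $\io u^3\le C_T$ on $(0,T_\eps)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:Energy}, we may use Lemma \ref{L:Lp} with $p=3$, for which $y\le f^2$. With the second inequality of Lemma \ref{L:Sob}, this gives
\[
\frac d{dt}\io u^3\le C_T\io f^4v\le C_T\,\cD\Big(1+\io u^3\Big).
\]
Since $\int_0^{T_\eps}\cD\,dt\le C_T$, Gr\"onwall's lemma applies.
\end{proof}

\begin{lemma}\label{L:Moser}
Let $0\le\alpha\le2$ and suppose that $\io v\omega^2+\io u^3\le K$ on $(0,T_\eps)$. Then $u+1/v\le C_{K,T}$ in $Q_{T_\eps}$.
\end{lemma}

\begin{proof}
The bound for $1/v$ follows from Lemma \ref{L:Lower}. Nash's inequality gives
\[
\|y\|_2^2\le\eta\|\nabla y\|_2^2+C\eta^{-3/2}\|y\|_1^2\qquad\text{for }0<\eta\le1.
\]
We insert this into Lemma \ref{L:Lp}, taking for $\eta$ a small multiple of $p^{-8}$ that depends on $K$ and $T$. Since $v$ is bounded from below, the gradient term is absorbed and
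\begin{align}\label{Iter}
\frac d{dt}\io u^p\le C_{K,T}\,p^{20}\Big(1+\io u^{(p+1)/2}\Big)^2\qquad\text{for all }p\ge3.
\end{align}
For $k\ge1$, put $p_k=2^k+1$ and
\[
M_k=(1+\|u_0\|_\infty)^{p_k}+\sup_{0<t<T_\eps}\io u^{p_k}.
\]
Then $M_1\le C_K$ and $(p_{k+1}+1)/2=p_k$. Integrating \eqref{Iter} with $p=p_{k+1}$ gives $M_{k+1}\le B^kM_k^2$, for some $B=B_{K,T}>1$. Hence
\[
2^{-k}\log M_k\le\frac12\log M_1+\log B\sum_{j\ge1}j\,2^{-j-1}\le C_{K,T}.
\]
Therefore $\|u(t)\|_\infty\le\limsup_{k\to\infty}M_k^{1/p_k}\le C_{K,T}$.
\end{proof}

\subsection{Global existence of a weak solution}\label{S:Limit}

\begin{proof}[Proof of Theorem \ref{Main}]
We restore the index $\eps$. Lemmas \ref{L:Energy}, \ref{L:L3} and \ref{L:Moser} give $\ue+1/\ve\le C_T$ in $Q_{T_\eps}$ for every $T$. Thus $\Tm=\infty$ by Lemma \ref{L:Local}. By (P3), $\ve$ is bounded in $W^{2,1}_p(Q_T)$ for every $p<\infty$, and hence in $C([0,T];C^1(\Ob))$. By \eqref{X} and Lemma \ref{L:Energy},
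\[
\iQ|\nabla\ue|^2\le C_T\iQ\ve|\nabla\ue|^2\le C_T\int_0^T\cD\,dt\le C_T.
\]
The flux in \eqref{Reg} is therefore bounded in $L^2(Q_T)$, so $\pa_t\ue$ is bounded in $L^2(0,T;H^1(\Omega)')$.

By (P3), (P4) and a diagonal argument, there is a sequence $\eps\to0$ along which, for every $T$,
\begin{align*}
&\ue\to u\ \text{ in }L^2(Q_T)\text{ and a.e.},\qquad\nabla\ue\rightharpoonup\nabla u\ \text{ in }L^2(Q_T),\\
&\ve\to v\ \text{ in }C([0,T];C^1(\Ob)).
\end{align*}
The limit is nonnegative and inherits \eqref{Bounds} and the lower bound for $v$. Since $|S_\eps(s)-\chi s^\alpha|\le\chi(2\eps)^\alpha$ and $\alpha>0$, dominated convergence gives $S_\eps(\ue)\to\chi u^\alpha$ in $L^2(Q_T)$. Also, $\ue\ve\nabla\ue\rightharpoonup uv\nabla u=\frac12v\nabla u^2$ in $L^1(Q_T)$. We can thus pass to the limit in the weak form of \eqref{Reg}, which gives \eqref{Weak1} and \eqref{Weak2}.
\end{proof}

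\section{Chemotactic effect with \texorpdfstring{$\alpha=0$}{alpha=0}}\label{S:Zero}

Both parts of Theorem \ref{Zero} follow from one estimate. Put $\bar v(t)=e^{t\Delta}v_0$.

\begin{lemma}\label{L:Zero}
Let $\alpha=0$. Let $(u,v)$ be either a weak solution of \eqref{Sys} satisfying \eqref{Bounds} on $(0,T)$, or the solution of \eqref{Reg} with $T<\Tm$. Then $v\le V$ and
\begin{align*}
\sup_{0<t<T}\io u^3+\iQ v|\nabla u^2|^2\le C_T,\qquad\sup_{0<t<T}\|v-\bar v\|_{W^{1,4}(\Omega)}\le C_T\sup_{0<t<T}\|u\|_2.
\end{align*}
Here $C_T$ is bounded for bounded $T$, and depends on $u_0$ only through an upper bound for $\|u_0\|_\infty$.
\end{lemma}

\begin{proof}
In the first case, \eqref{Bounds} and the density of Neumann test functions in $H^1(\Omega)$ show that $u_t,v_t\in L^2(0,T;H^1(\Omega)')$. Since $u$ and $v$ are bounded and belong to $L^2(0,T;H^1(\Omega))$, the usual chain rule justifies the tests below.

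Duhamel's formula gives $v\le\bar v\le V$ and, with (P2), the estimate for $v-\bar v$. Testing the second equation by $v$ gives $2\iQ|\nabla v|^2\le\io v_0^2$. In both cases the sensitivity lies in $[0,\chi]$. Testing the first equation by $3u^2$, as in \eqref{Lp}, therefore yields
\[
\frac d{dt}\io u^3+3\io u^2v|\nabla u|^2\le3\chi^2V\io|\nabla v|^2+3\ell V\io u^3.
\]
Gr\"onwall's lemma gives the remaining estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Zero}]
a) Suppose that there are such solutions $(u_j,v_j)$ with $u_j(0)\equiv\delta_j\to0$. Take $T=1$. Testing by $1$ gives $\|u_j(t)\|_1\le e^{\ell V}|\Omega|\delta_j$. Interpolating with the $L^3$-bound of Lemma \ref{L:Zero}, we find that $u_j\to0$ in $L^\infty(0,1;L^{8/3}(\Omega))$. The same lemma then gives $v_j\to\bar v$ in $L^\infty(0,1;W^{1,4}(\Omega))$.

The function $\bar v$ is positive, is smooth for $t>0$, and is not constant in $x$ for small $t$. So we can choose $0\le\psi\in C_0^\infty(0,1)$ with $\iint_{Q_1}\psi\bar v|\nabla\bar v|^2>0$. Taking $\varphi=\psi\bar v$ in \eqref{Weak1} and integrating by parts, we obtain
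\begin{align*}
\chi\iint_{Q_1}v_j\nabla v_j\cdot\nabla\varphi=-\iint_{Q_1}u_j(\varphi_t+\ell v_j\varphi)-\frac12\iint_{Q_1}u_j^2(v_j\Delta\varphi+\nabla v_j\cdot\nabla\varphi).
\end{align*}
The left-hand side tends to $\chi\iint_{Q_1}\psi\bar v|\nabla\bar v|^2>0$. The right-hand side tends to zero, because $u_j^2\to0$ in $L^{4/3}(Q_1)$ while $v_j$ and $\nabla v_j$ are bounded in $L^4(Q_1)$. This is a contradiction.

\medskip
\noindent b) On $(0,T_\eps)$, Lemmas \ref{L:Zero} and \ref{L:Lower} bound $\|\ue\|_3$, $\|\ve\|_{W^{1,4}(\Omega)}$ and $\|1/\ve\|_\infty$ by $C_T$. Lemma \ref{L:Moser} therefore applies, and gives $\ue\le C_T$ and $\Tm=\infty$. As in Section \ref{S:Limit}, (P3) gives the bounds and the compactness for $\ve$.

By Lemma \ref{L:Zero}, $\ue^2$ is bounded in $L^2(0,T;H^1(\Omega))$, and so $\pa_t\ue$ is bounded in $L^2(0,T;H^1(\Omega)')$. By (P4), a subsequence of $(\ue)$ converges in $L^2(0,T;H^1(\Omega)')$. It is a Cauchy sequence in $L^3(Q_T)$, because
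\[
\iQ|\ue-u_{\eps'}|^3\le\iQ(\ue-u_{\eps'})(\ue^2-u_{\eps'}^2)\le C_T\|\ue-u_{\eps'}\|_{L^2(0,T;H^1(\Omega)')}.
\]
Along a diagonal subsequence we thus have, for every $T$, that $\ue\to u$ a.e., $\nabla\ue^2\rightharpoonup\nabla u^2$ in $L^2(Q_T)$, and $\zeta(\ue/\eps)\to\theta$ weakly-$*$ in $L^\infty(Q_T)$. Here $0\le\theta\le1$. Since $\zeta(\ue/\eps)\to1$ a.e.\ on $\{u>0\}$, we have $\theta=1$ a.e.\ on this set. Passing to the limit in the weak form of \eqref{Reg} completes the proof.
\end{proof}

\end{document}
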